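\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\mPhi}{\mathbf{\Phi}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xh}{\widehat{\mathbf{x}}}
\newcommand{\res}{\mathbf{r}}
\newcommand{\norm}[1]{\left\|#1\right\|_1}
\newcommand{\poly}{\operatorname{poly}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title{Sublinear Time Sparse Recovery For All, in One Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em forall $\ell_1$ sparse recovery}, one fixes a matrix $\mPhi$ with
$N$ columns and asks for a decoder that turns $\mPhi\x$, for every signal
$\x$, into a vector $\xh$ with
\[\norm{\xh-\x}\le(1+\epsilon)\norm{\x-\x_k},\]
where $\x_k$ keeps the $k$ largest entries of $\x$.  Porat and Strauss
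showed that, for each positive integer $\ell$, this is possible with
$O(\ell^8\epsilon^{-3}k\log(N/k))$ measurements, decoding time
$O(\ell^5\epsilon^{-3}k(N/k)^{1/\ell})$, and tables of size
$O(\ell Nk^{0.2}/\epsilon)$.  Their proof and its successors run $\log k$
rounds of a weak system, each of which finds a fraction of the remaining
large entries.

We give a short, self-contained proof that has no weak system and uses one
matrix once.  The decoder marks the largest measurements, grows a support
from the marks as in Viderman's decoder for expander codes, and takes one
median for each index in the support.  With the same time bound, the number
of measurements drops to $O(\ell^3\epsilon^{-3}k\log(N/k))$, and the space
and preprocessing time drop to $O(\ell N/\epsilon)$.
\end{abstract}

\section{Introduction}

\subsection{Description of Problem}

A signal $\x\in\mathbb{R}^N$ is observed only through $m$ linear
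measurements $\mu=\mPhi\x$.  Its $k$ entries of largest magnitude are its
{\em heavy hitters}, and $\x_k$ is the vector that keeps only those
entries.  From $\mu$ we want to compute $\xh$ satisfying
\begin{equation}\label{eq:goal}
\norm{\xh-\x}\le(1+\epsilon)\norm{\x-\x_k}.
\end{equation}
In the forall model the signal may be chosen with full knowledge of
$\mPhi$.  For constant $\epsilon$, any solution needs
$m=\Omega(k\log(N/k))$~\cite{DIPW10}.  Porat and Strauss~\cite{PS12} were
the first to match this bound with a decoder that runs in time $o(N)$.  The
purpose of this paper is to prove their theorem more simply.

\subsection{Advantages over Previous Work}

\paragraph{Earlier proofs iterate a weak system.}
The proof in~\cite{PS12} has three layers.  The first is a weak system,
which recovers half of the heavy hitters and adds a little noise.  Its
analysis splits the tail into flat pieces and tracks the indices that
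displace heavy hitters.  The second layer runs a weak system at every level
of a filtration and adds up the losses.  The third repeats all of this
$\log k$ times, with new matrices and shrinking parameters.

Later work~\cite{GNPRS13,GLPS17,LN18} keeps the weak system and the outer
loop, and replaces the middle layer with more powerful tools.  These
results improve the time or the dependence on $\epsilon$ in large parameter
ranges, and they need much less space.  They do not give the bounds
of~\cite{PS12} for all $k$ and $\epsilon$.  See Table~\ref{table:previous}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
Paper & Measurements & Decode time & How indices are found\\
\hline
\cite{IR08} & $\epsilon^{-2}k\log(N/k)$ & at least $N\log(N/k)$
  & all $N$ are examined\\
\cite{PS12} & $\ell^8\epsilon^{-3}k\log(N/k)$
  & $\ell^5\epsilon^{-3}k(N/k)^{1/\ell}$ & weak systems along a filtration\\
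\cite{GNPRS13} & $k\log(N/k)$ & $k^{1+\beta}\poly(\log N)$
  & recursion and list recovery\\
\cite{GLPS17} & $\epsilon^{-2}k\log N$
  & $k^{1+\beta}\poly(\log N,1/\epsilon)$ & linked Parvaresh--Vardy blocks\\
\cite{LN18} & $\epsilon^{-2}k\log N$ & $k^{3}\poly(\log N,1/\epsilon)$
  & codes and spectral clustering\\
\hline
This paper & $\ell^3\epsilon^{-3}k\log(N/k)$
  & $\ell^5\epsilon^{-3}k(N/k)^{1/\ell}$ & counting marked rows\\
\hline
\end{tabular}
\caption{\footnotesize Forall $\ell_1$ systems, up to constant factors.
Here $\beta,\gamma>0$ are arbitrary constants.  The row for~\cite{GNPRS13}
assumes $k\ge N^{\Omega(1)}$ and constant $\epsilon$.  The row
for~\cite{GLPS17} assumes $N=\Omega(k^2+k/\epsilon^2)$ and
$\epsilon=O((\log k/\log N)^\gamma)$.}
\label{table:previous}
\end{table}

\paragraph{One round suffices.}
The earlier systems iterate because of cancellation.  An adversary can hide
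one heavy hitter behind others, and it reappears only when the others have
been estimated and subtracted.  Our decoder subtracts nothing while it
searches.  When it finds an index, it marks all rows of that index as
suspect, and the new marks can expose a hidden index.  Since no estimate is
used in the search, no error accumulates.  The proof therefore needs no
tail decomposition, no displacement argument, no schedule of parameters,
and no error-correcting code.  The only outside result we use is
linear-time selection: the $j$'th largest of $n$ numbers can be found in
time $O(n)$~\cite{BFPRT73}.

\subsection{Overview of Results and Techniques}

First, we show that an expander matrix is easy to decode once we have a
{\em cover}.  This is a small set $L$ of columns together with a set $W$ of
marked rows.  The marks include the large measurements and all rows of $L$,
while every other column keeps many unmarked rows.  We estimate the entries
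in $L$ by medians, in a peeling order, and bound the total error with one
inequality.

Next, we find a cover greedily.  We mark the largest measurements, and
whenever a column has many marked rows we put it in $L$ and mark the rest
of its rows.  Expansion stops this process quickly.  To notice such columns
without looking at all $N$ of them, we place the columns at the leaves of
several random forests and let each column inherit its rows from its
ancestors.  The search descends only through nodes that have at least half
of their rows marked.

The ingredients have earlier sources.  Growing a set of suspects and then
solving for them is Viderman's method for decoding expander
codes~\cite{Vid13}.  For nonnegative signals, small measurements are used
to rule out columns in~\cite{KDXH11}.  Peeling with medians on a known
support is Price's set query algorithm~\cite{Pri11}.  Estimates like
Lemma~\ref{lem:interference} underlie expander-based
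recovery~\cite{BGIKS08,IR08}, and our proof of it borrows the enlarged set
of Feldman et al.~\cite{FMSSW07}.  The forests are a version of the
filtrations of~\cite{PS12}.  Two layers of hashing are analyzed as a single
expander in~\cite{GLPS17}, and trees are searched along positive tests in
group testing~\cite{CN20,PSc20}.  Our contribution is to make Viderman's
process work for noisy real signals, and to run it on the forests.  The
outcome is the following form of the main theorem of~\cite{PS12}.

\begin{thm}\label{thm:main}
Let $1\le k\le N/2$, let $0<\epsilon\le1$, and let $\ell$ be a positive
integer.  There are a $0/1$ matrix $\mPhi$ with
$O(\ell^3\epsilon^{-3}k\log(N/k))$ rows and a deterministic decoder that,
for every $\x\in\mathbb{R}^N$, computes from $\mPhi\x$ a vector $\xh$
satisfying~\eqref{eq:goal} in time $O(\ell^5\epsilon^{-3}k(N/k)^{1/\ell})$.
The matrix and the decoder's tables together occupy space
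$O(\ell N/\epsilon)$.  They are built in time $O(\ell N/\epsilon)$ by a
random construction that, with probability at least $3/4$, works for all
$\x$ at once.
\end{thm}

\subsection{Organization}

Section~\ref{sec:defs} fixes notation and parameters.
Section~\ref{sec:cover} recovers a signal from a cover,
Section~\ref{sec:sublinear} builds the matrix and finds a cover in
sublinear time, and Section~\ref{sec:toplevel} adds up the costs.
Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries and Definitions}
\label{sec:defs}

\paragraph{Model.}
We count unit-cost operations on $O(\log N)$-bit words and on measurement
values.  During preprocessing, drawing a uniform integer from a given range
is one operation.  The decoder outputs $\xh$ as a list of nonzero entries.
All implied constants are absolute, and logarithms are to base 2.

\paragraph{Notation.}
For a $0/1$ matrix $\mPhi$, the set $\Gamma(i)$ consists of the rows in
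which column $i$ has a one.  We call these the {\em rows of $i$}, and we
put $\Gamma(S)=\bigcup_{i\in S}\Gamma(i)$.  The restriction of a vector
$\res$ to an index set $T$ is $\res_T$.

\paragraph{Expanders.}
We say that $\mPhi$ is a {\em $(K,\Delta,\delta)$-expander} if
$|\Gamma(i)|\le\Delta$ for every column $i$, and
$|\Gamma(S)|\ge(1-\delta)\Delta|S|$ whenever $|S|\le K$.  To prove
expansion we count {\em repeats}, which are the terms of a sequence that
equal some earlier term.

\begin{lemma}[Repeats]\label{lem:repeats}
A sequence of at most $n$ independent uniform elements of $[m]$ has $a$ or
more repeats with probability at most $(en^2/(am))^a$.
\end{lemma}

\begin{proof}
Given the earlier terms, each term is a repeat with probability at most
$n/m$.  So the probability is at most $\binom na(n/m)^a$, and
$\binom na\le(en/a)^a$.
\end{proof}

\paragraph{Parameter summary.}
Write $\rho=N/k$.  After decreasing $\epsilon$ by at most a factor of 2, we
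may assume that $1/\epsilon$ is an integer.  We may also assume that
$\rho\ge C\ell^2\epsilon^{-3}$ for a large constant $C$, since otherwise
the identity matrix proves Theorem~\ref{thm:main}.  Set
\begin{align*}
K&=100k/\epsilon &&\text{(size of the sets that must expand),}\\
D&=2500\ell/\epsilon &&\text{(number of forests),}\\
d&=\lceil\log\rho\rceil &&\text{(rows drawn by each node),}\\
R&=\max\{100,\ d,\ \lceil\rho^{1/(6\ell)}\rceil\} &&\text{(branching factor),}\\
h&=\text{the largest integer with }2KDR^{h+1}\le N &&\text{(height),}
\end{align*}
and put $\Delta=Dhd$, $\delta=6/D$, and $m=6KD\Delta$.  Note that
$\delta\le\epsilon/400$ and $\delta\Delta=6hd$.  For $C$ large enough,
\begin{equation}\label{eq:params}
4KD^2\le N\qquad\text{and}\qquad 1\le h\le\min\{6\ell,d\}.
\end{equation}
Indeed, $KD^2=O(N/C)$.  Since $R=O(\rho^{1/6})$ and
$\ell\epsilon^{-2}\le(\rho/C)^{2/3}$, we also have $KDR^2=O(N/C^{2/3})$,
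which gives $h\ge1$.  The upper bounds on $h$ follow from $R^h\le\rho$.

\section{Main Result}

\subsection{Recovery from a Cover}
\label{sec:cover}

In this subsection $\mPhi$ is any $(K,\Delta,\delta)$-expander, and nothing
is random.  We first give each column of a small set most of its rows for
its own use.

\begin{lemma}[Peeling]\label{lem:peel}
Any set $S$ of at most $K$ columns can be ordered so that each $i\in S$ has
a set $P_i\subseteq\Gamma(i)$ of at least $(1-4\delta)\Delta$ rows that are
not rows of any later column of $S$.  In particular, the $P_i$ are
disjoint.  Given the sets $\Gamma(i)$, the order and the $P_i$ can be found
in time $O(\Delta|S|)$.
\end{lemma}

\begin{proof}
Call a row {\em unique} if it belongs to exactly one column of $S$, and let
$u$ be the number of unique rows.  Counting ones gives
$u+2(|\Gamma(S)|-u)\le\Delta|S|$, so $u\ge(1-2\delta)\Delta|S|$.  No column
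has more than $\Delta$ rows, so at least half of the columns have
$(1-4\delta)\Delta$ or more unique rows.  Put these columns first, let
$P_i$ be their unique rows, and recurse on the others.  With a counter for
each row, this step takes time $O(\Delta|S|)$.  It at least halves $S$, so
the total time is also $O(\Delta|S|)$.
\end{proof}

The next lemma controls the interference from all $N$ columns at once.

\begin{lemma}[Interference]\label{lem:interference}
Let $T$ be a nonempty set of at most $K/2$ columns.  There are sets
$Q_i\subseteq\Gamma(i)$, for $i\in T$, with $|Q_i|\ge(1-4\delta)\Delta$,
such that every $\res\in\mathbb{R}^N$ satisfies
\[\sum_{i\in T}\sum_{b\in Q_i}|(\mPhi\res)_b-r_i|\le4\delta\Delta\norm{\res}.\]
\end{lemma}

\begin{proof}
Let $T'$ consist of the columns outside $T$ that have more than
$2\delta\Delta$ rows in $\Gamma(T)$.  Then $|T'|<|T|$.  Otherwise, adding
$|T|$ of them to $T$ would give $2|T|$ columns with fewer than
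$\Delta|T|+(1-2\delta)\Delta|T|$ rows, contrary to expansion.  So
Lemma~\ref{lem:peel} applies to $T\cup T'$.  Let $Q_i$ be the disjoint sets
that it provides.

By the triangle inequality, the sum in the lemma is at most
$\sum_j n_j|r_j|$, where $n_j$ is the number of rows of $j$ in
$\bigcup_{i\in T\setminus\{j\}}Q_i$.  If $j\in T\cup T'$, these rows lie
outside $Q_j$, so $n_j\le4\delta\Delta$.  For every other $j$ we have
$n_j\le2\delta\Delta$, by the definition of $T'$.
\end{proof}

\begin{definition}\label{def:cover}
Let $W_0$ be a set of $4k\Delta/\epsilon$ rows $b$ with the largest values
of $|\mu_b|$.  A {\em cover} of $\mu$ is a set $L$ of columns and a set $W$
of rows such that
\begin{enumerate}
\item[(i)] $W\supseteq W_0\cup\Gamma(L)$;
\item[(ii)] $|L|\le32k/\epsilon$;
\item[(iii)] every column outside $L$ has at least
  $16\delta\Delta/\epsilon$ rows outside $W$.
\end{enumerate}
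\end{definition}

\begin{lemma}[Estimation]\label{lem:estimate}
If $(L,W)$ is a cover of $\mu=\mPhi\x$, then Algorithm~\ref{algo:estimate}
returns $\xh$ satisfying~\eqref{eq:goal} in time $O(K\Delta)$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Estimation.}
\label{algo:estimate}
\begin{algorithmic}
\STATE Input: measurements $\mu$, column set $L$
\STATE Order $L$ and find the sets $P_i$ by Lemma~\ref{lem:peel}
\STATE $y_b\leftarrow\mu_b$ for all $b\in\Gamma(L)$
\FOR{$i\in L$, in order}
  \STATE $\widehat x_i\leftarrow$ a median of $(y_b:b\in P_i)$
  \STATE $y_b\leftarrow y_b-\widehat x_i$ for all $b\in\Gamma(i)$
\ENDFOR
\RETURN $\xh$, which is zero outside $L$
\end{algorithmic}
\end{algorithm}

\begin{proof}
The time bound follows from Lemma~\ref{lem:peel} and linear-time selection.
Let $H$ be the set of positions of the $k$ heavy hitters, and put
\[\sigma=\norm{\x-\x_k},\qquad \tau=\frac{\epsilon\sigma}{3k},\qquad
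\res=\x-\xh,\qquad T=H\cup L.\]
By (ii), $|T|\le K/2$.  We will show that each $i\in T$ has at least
$16\delta\Delta/\epsilon$ rows $b$ for which
\begin{equation}\label{eq:witness}
|(\mPhi\res)_b-r_i|\ \ge\
\begin{cases}
|r_i| & \text{if } i\in L,\\
|r_i|-\tau & \text{if } i\in H\setminus L.
\end{cases}
\end{equation}

\paragraph{Columns in $L$.}
Just after $i$ is processed, zero is a median of $y$ on $P_i$.  Later
columns do not touch $P_i$, and at the end $y$ agrees with $\mPhi\res$ on
$\Gamma(L)$.  Hence $r_i\,(\mPhi\res)_b\le0$ for at least half of the rows
$b\in P_i$.  These rows satisfy~\eqref{eq:witness}, and there are at least
$(1-4\delta)\Delta/2\ge16\delta\Delta/\epsilon$ of them.

\paragraph{Columns outside $L$.}
We have $\sum_{b\notin\Gamma(H)}|\mu_b|\le\Delta\sigma$.  At least
$|W_0|-k\Delta\ge3k\Delta/\epsilon$ rows of $W_0$ lie outside $\Gamma(H)$,
so one of them has $|\mu_b|\le\tau$.  By the choice of $W_0$, every row
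$b\notin W$ then has $|\mu_b|\le\tau$.  Such a row is not in $\Gamma(L)$,
so $(\mPhi\res)_b=\mu_b$.  Thus the rows supplied by (iii)
satisfy~\eqref{eq:witness}.

\paragraph{Summing.}
Apply Lemma~\ref{lem:interference} to $T$.  At most $4\delta\Delta$ rows of
$i$ lie outside $Q_i$, so at least $12\delta\Delta/\epsilon$ rows of $Q_i$
satisfy~\eqref{eq:witness}.  Therefore
$(12\delta\Delta/\epsilon)(\norm{\res_T}-k\tau)\le4\delta\Delta\norm{\res}$,
that is,
\begin{equation}\label{eq:head}
\norm{\res_T}\le\frac\epsilon3\left(\sigma+\norm{\res}\right).
\end{equation}
Outside $T$, the vector $\res$ agrees with $\x-\x_k$, so
$\norm{\res}\le\sigma+\norm{\res_T}$.  Combining the two bounds gives
$\norm{\res}\le\frac{1+\epsilon/3}{1-\epsilon/3}\,\sigma\le(1+\epsilon)\sigma$.
\end{proof}

\subsection{Sublinear Time}
\label{sec:sublinear}

We now build an expander in which a cover can be found quickly.  Columns
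that are close together in a forest share many rows, so the decoder can
pass over them as a group.  The forests are independent, so a small set of
columns shares few rows overall.

\begin{definition}\label{def:forest}
For each $g\in[D]$, choose a uniformly random bijection
$\pi_g:[N]\to\{0,\ldots,N-1\}$.  {\em Forest} $g$ has a {\em node}
$(g,q,v)$ for each height $1\le q\le h$ and each integer $0\le v<N/R^q$.
This node {\em contains} the columns $i$ with
$\lfloor\pi_g(i)/R^q\rfloor=v$.  The nodes of height $h$ are the roots, and
the parent of any other node $(g,q,v)$ is $(g,q+1,\lfloor v/R\rfloor)$.

Each node has $d$ {\em slots}, and each slot names a uniformly random row
in $[m]$.  All choices are independent.  The {\em forest matrix} $\mPhi$ is
the $0/1$ matrix in which $\Gamma(i)$ is the set of rows named by the
$\Delta=Dhd$ slots of the nodes that contain $i$.
\end{definition}

The following lemma is the only place where the construction is analyzed
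probabilistically.  It does not involve the signal.

\begin{lemma}[Forest Hashing]\label{lem:forest}
With probability at least $3/4$, both of the following hold.
\begin{enumerate}
\item[(a)] The forest matrix is a $(K,\Delta,\delta)$-expander.
\item[(b)] The slots of any $4KDh$ nodes name more than $3K\Delta$ distinct
  rows.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix a set $S$ of $s$ columns, $1\le s\le K$.  It can fall short of
$s\Delta$ rows in two ways: its columns can share nodes, and different
slots can name the same row.

\paragraph{Shared nodes.}
Reveal the $sD$ values $\pi_g(i)$, for $i\in S$ and $g\in[D]$, one at a
time.  Let $X_{g,i}$ be the number of nodes of forest $g$ that contain both
$i$ and a column of $S$ placed earlier in that forest.  The number of nodes
that meet $S$ is $sDh-\sum X_{g,i}$.  Put
\[\lambda=\left(\frac N{2sD}\right)^{1/(h+1)}.\]
The choice of $h$ gives $\lambda\ge R\ge100$, and \eqref{eq:params} gives
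$\lambda^{4h}\ge(N/(2sD))^2\ge N/s$.

The nodes of forest $g$ that contain $i$ are nested.  So, for
$1\le p\le h$, we have $X_{g,i}\ge p$ only if $i$ lands in an occupied node
of height $h+1-p$.  Those nodes have at most $sR^{h+1-p}$ positions in all,
and at least $N/2$ positions are still free.  Conditioned on the past,
\[\Pr(X_{g,i}\ge p)\le\frac{2sR^{h+1-p}}N
=\frac{R^{h+1-p}}{D\lambda^{h+1}}\le\frac{\lambda^{-p}}D,
\qquad\text{and so}\qquad
E\left[\lambda^{X_{g,i}}\right]\le1+\frac hD.\]
Multiplying these conditional bounds gives
$E[\lambda^{\sum X_{g,i}}]\le e^{sh}$.  By Markov's inequality,
\[\Pr\left(\sum X_{g,i}\ge5sh\right)\le\left(\frac e{\lambda^5}\right)^{sh}
\le\left(\frac{es}{100N}\right)^s.\]

\paragraph{Repeated rows.}
Now fix the bijections.  The nodes that meet $S$ have at most $s\Delta$
slots.  By Lemma~\ref{lem:repeats}, these have $shd$ or more repeats with
probability at most
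\[\left(\frac{es}{6K}\right)^{shd}\le\left(\frac sK\,2^{-d}\right)^s
\le\left(\frac s{100N}\right)^s.\]

If neither bad event occurs, then
$|\Gamma(S)|\ge d(sDh-5sh)-shd=(1-\delta)\Delta s$.  So $S$ fails to expand
with probability at most $(s/(25N))^s$.  There are at most $(eN/s)^s$ sets
of size $s$, so (a) fails with probability at most
$\sum_{s\ge1}(e/25)^s<1/8$.

\paragraph{Part (b).}
Let $w=4KDh$.  A fixed set of $w$ nodes has $wd=4K\Delta$ slots.  By
Lemma~\ref{lem:repeats}, these have $K\Delta$ or more repeats with
probability at most
\[\left(\frac{8e}{3D}\right)^{K\Delta}\le16^{-K\Delta}=2^{-wd}\le\rho^{-w}.\]
There are at most $DhN$ nodes, and hence at most
$(eN/(4K))^w\le(\rho/100)^w$ such sets.  So (b) fails with probability at
most $1/100$.
\end{proof}

Algorithm~\ref{algo:cover} maintains a growing set $W$ of {\em marked}
rows.  A slot is marked if it names a marked row, and a node is {\em hot}
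if at least half of its slots are marked.  Forest $g$ {\em votes} for
column $i$ if all $h$ of its nodes that contain $i$ are hot.

\begin{algorithm}[ht]
\caption{Finding a cover.}
\label{algo:cover}
\begin{algorithmic}
\STATE Input: measurements $\mu$
\STATE $W\leftarrow W_0$, the $4k\Delta/\epsilon$ rows with the largest
  $|\mu_b|$;\quad $L\leftarrow\emptyset$
\WHILE{some column $i\notin L$ has at least $D/2$ votes}
  \STATE $L\leftarrow L\cup\{i\}$;\quad $W\leftarrow W\cup\Gamma(i)$
\ENDWHILE
\RETURN $(L,W)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Fast Cover]\label{lem:cover}
Suppose that (a) and (b) of Lemma~\ref{lem:forest} hold.  For every $\mu$,
Algorithm~\ref{algo:cover} returns a cover of $\mu$.  Given tables of the
slots, the bijections and their inverses, it can be run in time
$O(KD^2R^3)$.
\end{lemma}

\begin{proof}
Property (i) of Definition~\ref{def:cover} holds after every step.

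For (ii), a column with $D/2$ votes has at least $\Delta/4$ marked slots,
so adding it marks at most $3\Delta/4$ new rows.  As long as $|L|\le K$,
expansion gives
\[\tfrac78\Delta|L|\le|\Gamma(L)|\le|W|\le4k\Delta/\epsilon+\tfrac34\Delta|L|,\]
so $|L|\le32k/\epsilon<K$.  Since $L$ grows one column at a time, this
bound holds throughout.  It also follows that $|W|\le K\Delta$.

For (iii), let $i$ be outside the final $L$.  In more than $D/2$ forests,
some node containing $i$ is not hot.  So $i$ has at least $Dd/4$ unmarked
slots.  Expansion of the set $\{i\}$ shows that the slots of $i$ include at
most $\delta\Delta=6hd$ repeats.  Since $h\le6\ell$, we have
$D\ge408h/\epsilon$.  The number of unmarked rows of $i$ is therefore at
least
\[Dd/4-6hd\ge96hd/\epsilon=16\delta\Delta/\epsilon.\]

\paragraph{Costs.}
We select $W_0$ in time $O(m)$ and then {\em open} all roots.  To open a
node, count its marked slots and, for each unmarked slot, put the node on a
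waiting list for that slot's row.  When a row becomes marked, update the
counts of the nodes on its list.  When an open node is first found to be
hot, open its children or, if it has height 1, record a vote for each of
its at most $R$ columns.  When a column reaches $D/2$ votes, add it to $L$
and mark its rows.  These actions are taken from a queue until none
remains.  Hot nodes stay hot, so every recorded vote stays valid, and all
votes have been recorded when the queue is empty.

Fewer than $4KDh$ nodes ever become hot.  Indeed, $4KDh$ hot nodes would
have at most $2K\Delta$ unmarked slots, so they would name at most
$|W|+2K\Delta\le3K\Delta$ rows, contrary to (b).  By the maximality of $h$,
each forest has at most $2KDR^2$ roots.  The work is $O(d)$ for each root,
$O(Rd)$ for each hot node and its children, and $O(\Delta)$ for each column
of $L$.  Since $h\le d\le R$, the total is
\[O(m+KD^2R^2d+KDhRd+K\Delta)=O(KD^2R^3).\]
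The counters and lists are initialized during preprocessing, and the
entries that were touched are cleared after each decoding.
\end{proof}

\subsection{The Complete System}
\label{sec:toplevel}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Measure with the forest matrix.  To decode, run Algorithm~\ref{algo:cover}
and then Algorithm~\ref{algo:estimate}.  With probability at least $3/4$,
the conclusions of Lemma~\ref{lem:forest} hold.  In that case
Lemmas~\ref{lem:cover} and~\ref{lem:estimate} give~\eqref{eq:goal} for
every $\x$.

The number of measurements is
$m=6KD^2hd=O(\ell^3\epsilon^{-3}k\log\rho)$.

For the runtime, note that
$\log\rho=6\ell\log\rho^{1/(6\ell)}\le6\ell\rho^{1/(6\ell)}$, so
$R=O(\ell\rho^{1/(6\ell)})$.  The two algorithms together take time
\[O(KD^2R^3)=O\left(\ell^5\epsilon^{-3}k\rho^{1/(2\ell)}\right),\]
which is within the claimed bound.

Finally, the bijections and their inverses take $2DN$ words.  There are
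$D\sum_{q=1}^h\lceil N/R^q\rceil=O(DN/R)$ nodes, each with $d\le R$ slots,
so the slots and waiting lists take $O(DN)$ words.  The arrays indexed by
rows have length $m\le6KD^2R^2\le3DN$, and the vote counters take $N$
words.  Every table is filled in time linear in its size, and the tables
list any $\Gamma(i)$ in time $O(\Delta)$.  So the space and the
preprocessing time are $O(DN)=O(\ell N/\epsilon)$.
\end{proof}

We add one remark.  The output has $O(k/\epsilon)$ nonzero entries.  If a
$k$-sparse output is wanted, run the system with $\epsilon/2$ and return
$\xh_k$.  This works because, in the notation of Lemma~\ref{lem:estimate},
$\norm{\xh-\xh_k}\le\norm{\xh_{T\setminus H}}
\le\norm{\x_{T\setminus H}}+\norm{\res_T}$.  Adding $\norm{\res}$ and
using~\eqref{eq:head} gives
$\norm{\x-\xh_k}\le\sigma+2\norm{\res_T}\le(1+2\epsilon)\sigma$.

\section{Open Problems}
\label{sec:open}

\paragraph{Smaller tables.}
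We store $D$ permutations of $[N]$ in full.  The systems
of~\cite{GNPRS13,GLPS17,LN18} avoid such tables in their parameter ranges.
Permutations with short descriptions and fast inverses, for which
Lemma~\ref{lem:forest} still holds, would be a first step toward doing the
same here.

\paragraph{Dependence on $\epsilon$.}
We ask sets of size $\Theta(k/\epsilon)$ to expand with loss $O(\epsilon)$,
which leads to the factor $\epsilon^{-3}$.  We have not tried to reach the
$\epsilon^{-2}$ of~\cite{IR08,GLPS17}, nor to reduce our large constants.
Is there an equally short proof with quadratic dependence?

\paragraph{Overhead in $\ell$.}
A forest withholds its vote as soon as one of its $h$ nodes fails to be
hot.  A missed column is therefore guaranteed only an $\Omega(1/\ell)$
fraction of unmarked rows.  Lemma~\ref{lem:estimate} does not use the
forests, so another search structure could replace them.  For constant
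$\epsilon$, is there an expander with $O(k\log(N/k))$ rows in which a cover
can always be found in time $k\poly(\log(N/k))$?

\end{document}
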